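\documentclass[twoside]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\F}{\mathscr F}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ff}{\mathfrak f}
\newcommand{\nn}{\mathfrak n}
\newcommand{\mm}{\mathfrak m}
\newcommand{\uu}{\mathfrak u}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ob}{ob}

\newtheorem{lema}{Lemma}[section]
\newtheorem{cor}[lema]{Corollary}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lema]{Remark}
\newtheorem{defi}[lema]{Definition}
\newtheorem{exe}[lema]{Example}

\begin{document}

\title{Splitting of holomorphic Poisson modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

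\begin{abstract}
We describe torsion-free Poisson modules on arbitrary normal projective Poisson varieties up to birational isomorphism, with no assumption on singularities. Call a module split if its connection is the sum of a flat partial connection and a co-Higgs field. We show that semisimple modules and modules of rank at most four are split, and that every module is a submodule and a quotient of split ones. A module is a direct summand of a split one if and only if a single cohomology class vanishes. The bound four is sharp, even for trivial bundles on a smooth variety and even up to rational Morita equivalence. As an application, we classify rank two $\mathfrak{sl}_2$-Poisson modules.
\end{abstract}

\maketitle

\section{Introduction}

Morita's theory \cite{Mo} compares two rings through their categories of modules. Xu \cite{Xu} developed its counterpart for integrable Poisson manifolds, and Ginzburg \cite{Gi} and Crainic \cite{Cr} gave infinitesimal versions which do not require integrability. In the holomorphic setting the natural modules are coherent sheaves with a flat Poisson connection, studied by Polishchuk \cite{Po} and by Gualtieri and Pym \cite{GP}. They have two evident sources: flat partial connections along the symplectic foliation $\F$ and, for the zero bracket, co-Higgs sheaves \cite{Hi}.

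Corr\^ea \cite{Co} introduced a rational Morita equivalence in order to reduce Poisson modules to these sources. His main theorem concerns a locally free module on a klt projective variety which is generically symplectic or on which $\F$ has canonical singularities. Building on a theorem of Druel \cite{Dr}, it asserts that the module is equivalent to one of four objects: a flat partial connection, a meromorphic flat connection, a co-Higgs sheaf, or a parallel meromorphic co-Higgs field. The first and the last live on a transcendental Poisson variety. The equivalence is a pull-back followed by a direct image, and it does not remember the module, since the diagram $X\leftarrow X\to\{\mathrm{pt}\}$ is allowed. More recently, Corr\^ea and Rodr\'iguez Pe\~na \cite{CR} obtained local normal forms for logarithmic Poisson connections tangent to $\F$.

In this work we drop the assumptions on singularities and on local freeness, and we describe the module itself, on $X$, up to birational isomorphism. Thus connections, vector fields and auxiliary modules may have poles, and the words simple and semisimple refer to the generic fibre. We say that $(E,\nabla)$ is \emph{split} if
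$$
\nabla=D+\psi,
$$
where $D$ is a flat partial connection along $\F$ and $\psi$ is a co-Higgs field, that is, a rational section of $TX\otimes\End(E)$ with $\psi\wedge\psi=0$. The best one could hope for is that every Poisson module is split. We prove that this holds exactly up to rank four, and that it holds in every rank after enlarging the module.

We need some notation. The foliation $\F$ is the pull-back of a purely transcendental foliation under a map $\rho:X\dashrightarrow Y$. Conormal forms act on $E$ by commuting endomorphisms, which define the \emph{transverse co-Higgs field} $\phi$. The transverse variation of the symplectic forms of the leaves is a class in $H^2(\F,N^*\F)$. Applying $\phi$ to it gives a class
$$
\ob(E)\in H^2(\F,Z),
$$
where $Z\subset\End(E)$ is the centralizer of $\phi$ and cohomology is computed with rational forms. Finally, a rational Poisson vector field $v$ defines a rank one module $L_v$.

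\begin{teo}\label{main}
Let $(E,\nabla)$ be a torsion-free Poisson module on a normal projective Poisson variety $(X,\sigma)$. Then the following hold up to birational isomorphism.
\begin{itemize}
\item[(a)] There is a decomposition
$$
E\simeq\bigoplus_i f_{i*}(L_{v_i}\otimes F_i),
$$
where $f_i:X_i\to X$ is a finite morphism of normal projective Poisson varieties, $v_i$ is a rational Poisson vector field on $X_i$, and $F_i$ is an iterated extension of flat partial connections.

The normal components of the $v_i$ are the eigenvalues of $\phi$, one for each Galois orbit, and the $\C(X_i)$ are their fields of definition. Each $f_i$ is birationally the base change of a cover of $Y$, and its branch divisor is $\F$-invariant. Once the $v_i$ are chosen, the $F_i$ are unique. The module $E$ is simple if and only if there is one summand and $F_1$ is a simple flat partial connection.
\item[(b)] $E$ is split if it is semisimple, or if every $F_i$ has rank at most four. In particular, $E$ is split if it has rank at most four.
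\item[(c)] $E$ is a submodule of a split module and a quotient of a split module.
\item[(d)] $E$ is a direct summand of a split module if and only if $\ob(E)=0$. This always holds when $\F$ has codimension at most one.
\end{itemize}
\end{teo}

The next result shows that parts (b) and (c) cannot be improved. It uses a birational form of Ginzburg's equivalence, which we call \emph{strong} rational Morita equivalence because it preserves the foliation and the module (Definition \ref{def-morita}).

\begin{teo}\label{sharp}
There is a smooth projective Poisson variety $X$ of dimension eight, with regular symplectic foliation, such that for every $r\geq5$ the bundle $\cO_X^{\oplus r}$ has a holomorphic flat Poisson connection with $\ob\neq0$. This module is not strongly rationally Morita equivalent to a split module, nor to a direct summand of one.
\end{teo}

The four types of module in \cite{Co} are recovered on $X$ itself, without any hypothesis, in Remark \ref{four}. The passage to a transcendental variety survives in Theorem \ref{main}(a) for the eigenvalues of $\phi$. Example \ref{no-model} shows that it is impossible for $\sigma$ itself, even in the klt case, if the equivalence has to preserve leaves. We do not know whether $\ob(E)=0$ forces $E$ itself to be split in rank at least five.

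As an application, we obtain a description of rank two modules that needs no klt assumption; compare \cite[Corollaries 1.2 and 1.3]{Co}. Here $\delta$ is the Poisson differential.

\begin{cor}\label{sl2}
Let $(E,\nabla)$ be a rank two $\mathfrak{sl}_2$-Poisson module on a normal projective Poisson variety. Exactly one of the following holds.
\begin{itemize}
\item[(a)] $\nabla$ is a flat partial connection.
\item[(b)] On a cover of degree at most two, birationally pulled back from $Y$, we have $E\simeq L_v\oplus L_{-v}$ for a rational Poisson vector field $v$ not tangent to $\F$.
\item[(c)] In a suitable rational basis, $\nabla=\delta+\left(\begin{smallmatrix}u&v\\0&-u\end{smallmatrix}\right)$, where $u$ is a Poisson vector field tangent to $\F$, the field $v$ is not tangent to $\F$, and $\delta v+2u\wedge v=0$.
\end{itemize}
In case (a), the symplectic foliation of $\PP(E)$ is the horizontal lift of $\F$. In cases (b) and (c), it is the pull-back of the foliation generated by $\F$ and $v$.
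\end{cor}

Some ingredients are known. The transverse co-Higgs field and the equations of Proposition \ref{normal} appear, in generalized complex geometry, in \cite{Wa} and \cite[Proposition 2.14]{CG}. The variation class is classical; see \cite[Proposition 2.1]{AH}. The proof of Theorem \ref{main}(a) follows the pattern of Clifford theory and of the Levelt--Turrittin decomposition. Part (c) is modelled on the Kaloujnine--Krasner embedding of a group extension in a split one, and part (d) uses Hermite's device of summing the derivatives of a polynomial.

\section{Holomorphic foliations}

Varieties are irreducible and defined over $\C$. Let $X$ be a normal projective variety with function field $K$. A \emph{foliation} $\F$ on $X$ is a saturated subsheaf $T\F\subset TX$ closed under the Lie bracket. We write $\ff\subset\Der(K)$ for its generic fibre and $\nn\subset\Omega_K$ for the annihilator of $\ff$.

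\begin{defi}
A \emph{partial connection} on a finite-dimensional $K$-vector space $M$ is a family of additive operators $D_\xi$, $K$-linear in $\xi\in\ff$, with $D_\xi(gm)=\xi(g)m+gD_\xi m$. It is \emph{flat} if $[D_\xi,D_\eta]=D_{[\xi,\eta]}$. In that case $H^\bullet(\F,M)$ is the cohomology of the de Rham complex $(\Hom_K(\wedge^\bullet\ff,M),d_\F)$.
\end{defi}

For instance, the Lie derivative is a flat partial connection on $\nn$, the Bott connection.

By \cite[Section 2.3]{LPT} there is a dominant map $\rho:X\dashrightarrow Y$ with irreducible general fibre such that $\F=\rho^{-1}\sK$ and $\sK$ is purely transcendental. The latter means that no positive-dimensional algebraic subvariety through a very general point is tangent to $\sK$. The dimension of the fibres of $\rho$ is then the largest dimension of a subvariety tangent to $\F$ through a very general point.

\begin{lema}\label{inj}
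Let $f:S\dashrightarrow X$ be dominant and let $M$ be a flat partial connection. Then $f^*:H^2(\F,M)\to H^2(f^{-1}\F,f^*M)$ is injective.
\end{lema}

\begin{proof}
It suffices to treat purely transcendental and finite extensions of $K$. Let $c$ be a closed form and $\gamma$ a primitive of $f^*c$. If $S=X\times\C^m$, the restriction of $\gamma$ to a general slice $X\times\{z\}$ is a primitive of $c$. If $\C(S)/K$ is finite, derivations extend uniquely and commute with the trace, so the trace of $\gamma$ divided by the degree is a primitive of $c$.
\end{proof}

\section{Poisson modules}

Let $\sigma$ be a Poisson structure on $X$. The space $A=\Omega_K$ is a Lie algebroid, with anchor $\sigma^\#(dg)=\{g,\cdot\}$ and bracket
$$
[\alpha,\beta]=L_{\sigma^\#\alpha}\beta-i_{\sigma^\#\beta}\,d\alpha,\qquad\text{so that}\quad[dg,dh]=d\{g,h\}.
$$
The image of the anchor is the generic fibre $\ff$ of the symplectic foliation $\F$, and its kernel is $\nn$. For $\nu\in\nn$ we have $[\alpha,\nu]=L_{\sigma^\#\alpha}\nu$, so $\nn$ is an abelian ideal.

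\begin{defi}
A \emph{Poisson module} is a coherent sheaf $E$ with additive operators $\nabla_\alpha$, linear over $\cO_X$ in the $1$-form $\alpha$, such that
$$
\nabla_\alpha(ge)=(\sigma^\#\alpha)(g)\,e+g\nabla_\alpha e,\qquad[\nabla_\alpha,\nabla_\beta]=\nabla_{[\alpha,\beta]}.
$$
A \emph{module} is a finite-dimensional $K$-vector space with such operators for $\alpha\in A$. The generic fibre of a Poisson module is a module, denoted by the same letter.
\end{defi}

Modules have duals and tensor products, and $\nabla_\alpha$ acts on $\End(E)$ by commutator. A \emph{cocycle} with values in a module $M$ is a $K$-linear map $\psi:A\to M$ such that
$$
\delta\psi(\alpha,\beta):=\nabla_\alpha\psi(\beta)-\nabla_\beta\psi(\alpha)-\psi([\alpha,\beta])=0.
$$
Cocycles with values in the trivial module $K$ are the rational Poisson vector fields. Such a field $v$ defines the module $L_v=K$, with $\nabla_\alpha=\sigma^\#\alpha+v(\alpha)$. Every rank one module has this form.

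For $\nu\in\nn$, the operator $\phi(\nu):=\nabla_\nu$ is $K$-linear. These operators commute, and
\begin{equation}\label{parallel}
[\nabla_\alpha,\phi(\nu)]=\phi([\alpha,\nu]).
\end{equation}
Flat partial connections are exactly the modules with $\phi=0$. By \eqref{parallel}, the space $W=\phi(\nn)$ and its centralizer $Z$ are submodules of $\End(E)$. They are killed by $\nn$, so they are flat partial connections, and $W\subset Z$.

Choose a $K$-linear section $s:\ff\to A$ of the anchor, and put
$$
\epsilon_s(\xi,\eta)=[s\xi,s\eta]-s[\xi,\eta]\in\nn.
$$
This form is closed by the Jacobi identity, and its class in $H^2(\F,\nn)$ does not depend on $s$. We define $\ob(E)=[\phi\circ\epsilon_s]\in H^2(\F,Z)$.

\begin{prop}\label{normal}
Setting $D_\xi=\nabla_{s\xi}$ gives a bijection between module structures on a vector space $E$ and pairs consisting of a partial connection $D$ and a linear map $\phi:\nn\to\End(E)$ such that
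$$
[\phi(\nu),\phi(\nu')]=0,\qquad[D_\xi,\phi(\nu)]=\phi(L_\xi\nu),\qquad[D_\xi,D_\eta]-D_{[\xi,\eta]}=\phi(\epsilon_s(\xi,\eta)).
$$
\end{prop}

\begin{proof}
We have $A=\nn\oplus s(\ff)$. The three equations express the flatness of $\nabla$ on the three kinds of pairs of elements.
\end{proof}

\begin{remark}\label{four}
If $\phi=0$, then $E$ is a flat partial connection. If $X$ is generically symplectic, it is a meromorphic flat connection, and if $\sigma=0$, it is a co-Higgs sheaf. In the remaining case, choose $\zeta:X\dashrightarrow\PP^{\dim\F}$ generically transversal to $\F$, and let $s(\ff)$ be spanned by the forms pulled back by $\zeta$. Then $\phi$, extended by zero on $s(\ff)$, is a nonzero co-Higgs field tangent to the fibres of $\zeta$, and it is parallel by \eqref{parallel}. These are the four types of \cite{Co}. In the last one $D$ need not be flat, and this is the difficulty addressed by Theorem \ref{main}.
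\end{remark}

\begin{lema}\label{crit}
Let $E$ be a module.
\begin{itemize}
\item[(1)] $E$ is split if and only if $\phi$ extends to a cocycle $A\to\End(E)$ whose values commute with each other.
\item[(2)] Every cocycle $A\to\End(E)$ extending $\phi$ takes values in $Z$. Such a cocycle exists if and only if $\ob(E)=0$.
\item[(3)] If $\ob(E\oplus E')=0$, then $\ob(E)=0$.
\end{itemize}
\end{lema}

\begin{proof}
A co-Higgs field is a linear map $\psi:A\to\End(E)$ with commuting values. For such a map the curvature of $\nabla-\psi$ is $-\delta\psi$, and $\nabla-\psi$ vanishes on $\nn$ exactly when $\psi$ extends $\phi$. This proves (1).

Let $\psi$ be any linear extension of $\phi$. By \eqref{parallel}, $\delta\psi(\alpha,\nu)=[\psi(\alpha),\phi(\nu)]$. This vanishes for all $\alpha$ and $\nu$ exactly when $\psi$ takes values in $Z$. In that case $\gamma=\psi\circ s$ is an arbitrary linear map $\ff\to Z$, and
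$$
\delta\psi(s\xi,s\eta)=d_\F\gamma(\xi,\eta)-\phi(\epsilon_s(\xi,\eta)).
$$
This proves (2). For (3), compose a cocycle with the projection $\End(E\oplus E')\to\End(E)$, which is a morphism of modules.
\end{proof}

If $f:X'\to X$ is finite with function field $K'$, the bracket extends uniquely to $K'$ and $\Omega_{K'}=K'\otimes A$. The direct image $f_*$ of a module over $K'$ is given by restriction of scalars. By Lemma \ref{crit}(1), split modules are stable under direct sums, duals, direct images and tensor product with $L_v$. In the last case one replaces $\psi$ by $\psi+v\cdot\mathrm{id}$.

\begin{exe}
Suppose that the symplectic form of the leaves is the restriction of a closed rational $2$-form $\Omega$. With a suitable sign, $s(\xi)=i_\xi\Omega$ is a section of the anchor, and $[s\xi,s\eta]=L_\xi i_\eta\Omega-i_\eta L_\xi\Omega=s[\xi,\eta]$. Hence $\epsilon_s=0$, and Proposition \ref{normal} splits all modules at once.
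\end{exe}

\section{Splitting of Poisson modules}

We call a module $F$ \emph{nilpotent} if all the $\phi(\nu)$ are nilpotent. Then the subspaces $F^j=W^jF$ form a finite filtration by submodules, and its quotients are flat partial connections. We first reduce to this case.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\cB\subset\End(E)$ be the unital $K$-algebra generated by $W$. It is commutative, and by \eqref{parallel} each $\partial_\alpha=[\nabla_\alpha,\cdot]$ is a derivation of $\cB$ extending $\sigma^\#\alpha$. Write $\cB=\prod\cB_i$ with $\cB_i$ local. The semisimple elements of $\cB_i$ form a field $K_i$, which maps isomorphically onto the residue field.

If $b\in\cB$ is semisimple with minimal polynomial $P$, then $P'(b)$ is invertible and
$$
\partial_\alpha b=-P^\alpha(b)/P'(b),
$$
where $P^\alpha$ is obtained by applying $\sigma^\#\alpha$ to the coefficients of $P$. Thus $\partial_\alpha$ kills idempotents and induces on $K_i$ the unique extension of $\sigma^\#\alpha$. It follows that $E_i=\cB_iE$ is a module over the Poisson field $K_i$. Let $f_i:X_i\to X$ be the normalization of $X$ in $K_i$. Then $E=\bigoplus f_{i*}E_i$.

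Let $\lambda_i(\nu)\in K_i$ be the semisimple part of $\phi(\nu)$ on $E_i$. These elements generate $K_i$ over $K$, and the $\lambda_i$ represent the Galois orbits of joint eigenvalues of $\phi$. Put $r_i=\dim_{K_i}E_i$. The determinant of $E_i$ over $K_i$ is isomorphic to $L_{w_i}$ for a Poisson vector field $w_i$, and
$$
w_i(\nu)=\operatorname{tr}_{K_i}\phi(\nu)=r_i\lambda_i(\nu).
$$
Hence $v_i=w_i/r_i$ is a Poisson vector field with normal component $\lambda_i$, and $F_i=L_{-v_i}\otimes E_i$ is nilpotent. This gives the decomposition.

The summands $E_i$ and their $K_i$-structures are determined by the semisimple parts of the $\phi(\nu)$, so $F_i$ is determined by $v_i$. A submodule of $E$ is stable under $\cB$, so it is a direct sum of submodules of the $E_i$ over the fields $K_i$. Since a simple nilpotent module is a flat partial connection, the assertion on simple modules follows.

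It remains to study the covers. Since $v_i$ is a cocycle,
\begin{equation}\label{flat}
\xi(\lambda_i(\nu))=\lambda_i(L_\xi\nu)\qquad(\xi\in\ff,\ \nu\in\nn).
\end{equation}
The space $\nn$ is spanned by forms $\nu$ pulled back from $Y$. For these, $L_\xi\nu=0$ whenever $\xi$ is tangent to the fibres of $\rho$. By \eqref{flat}, $\lambda_i(\nu)$ is killed by every derivation of $K_i$ over $\C(Y)$, so it is algebraic over $\C(Y)$. Therefore $K_i$ is the compositum of $K$ and a finite extension of $\C(Y)$.

Let $\Gamma\subset X$ be a prime divisor and $R=\cO_{X,\Gamma}$. If $\nu\in\nn$ is regular at the generic point of $\Gamma$, then $\phi(\nu)$ preserves the stalk of $E$ there, so $\lambda_i(\nu)$ is integral over $R$. These elements generate a finite $R$-algebra $R'$ with fraction field $K_i$. By \eqref{flat}, $R'$ is stable under every $\xi$ in the stalk $T\F_\Gamma$. By Seidenberg's theorem \cite{Se}, a derivation of a Noetherian domain containing $\mathbb Q$ preserves its integral closure. So each such $\xi$ lifts to a regular vector field at the generic points of $f_i^{-1}(\Gamma)$.

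Since $T\F$ is saturated, $\sigma\in\wedge^2T\F_\Gamma$. Thus the bracket on $X_i$ is regular in codimension one, and hence everywhere by normality. If $\Gamma$ is not invariant, then $\xi(t)$ is a unit for some $\xi\in T\F_\Gamma$, where $t$ is a uniformizer of $R$. Then $t$ vanishes to order one on each component of $f_i^{-1}(\Gamma)$, so $f_i$ is unramified over the generic point of $\Gamma$.
\end{proof}

\begin{lema}\label{rank4}
A nilpotent module $F$ of rank at most four is split.
\end{lema}

\begin{proof}
Write $\cB=K\oplus\mm$, where $\mm$ is the ideal generated by $W$. Both $\cB$ and $\mm$ are submodules of $\End(F)$ killed by $\nn$, so they are flat partial connections.

\emph{Case 1: $\mm^2=0$.} Then $F'=\mm F$ and $F/F'$ are flat partial connections. Identify $F$ linearly with $F'\oplus F/F'$, and let $D$ be the direct sum connection. The values of $\nabla-D$ lie in $\Hom(F/F',F')$, so they commute.

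\emph{Case 2: $F$ or $F^*$ is a cyclic $\cB$-module.} By duality we may assume that $F$ is cyclic. Since $\cB$ acts faithfully, $F\simeq\cB$. Let $D$ be the connection of $\cB$, transported to $F$. We have $[D_\alpha,b]=[\nabla_\alpha,b]$ for $b\in\cB$. Hence $\nabla-D$ takes values in $\End_\cB(F)=\cB$, which is commutative.

\emph{Case 3: neither of the above holds.} By polarization there is $u\in\mm$ with $u^2\neq0$. It has more than one Jordan block, because $F$ is not cyclic. So $F$ has a basis $e_1$, $e_2=ue_1$, $e_3=ue_2$, $e_4$, with $ue_3=ue_4=0$. The centralizer of $u$ has basis
$$
\pi,\ \pi',\ u,\ u^2,\ x,\ y.
$$
Here $\pi$ and $\pi'$ are the projections onto $\langle e_1,e_2,e_3\rangle$ and $\langle e_4\rangle$. Moreover $xe_1=e_4$ and $ye_4=e_3$, and $x,y$ kill the other basis vectors. The nilpotent elements of the centralizer form the space $\langle u,u^2,x,y\rangle$, which therefore contains $\mm$.

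If an element of $\mm$ had a nonzero $x$-component, then $e_1$ would generate $F$. If one had a nonzero $y$-component, then $e_3^*$ would generate $F^*$. Hence $\mm=\langle u,u^2\rangle$ and $F\simeq\cB\oplus\cB/\mm$. Let $D_0$ be the flat partial connection of this direct sum. As in Case 2, $\theta=\nabla-D_0$ takes values in
$$
\End_\cB(F)=\mathfrak s\oplus\mathfrak a,\qquad\mathfrak s=\langle\pi,\pi',x\rangle,\quad\mathfrak a=\langle u,u^2,y\rangle.
$$
The space $\mathfrak s$ is a Lie subalgebra, and $\mathfrak a$ is an abelian Lie ideal, since $[y,x]=u^2$. Both are stable under $D_0$, which kills $\pi$ and $\pi'$ and preserves $\mm$, $Kx=\Hom_\cB(\cB,\cB/\mm)$ and $Ky=\Hom_\cB(\cB/\mm,\cB)$.

Write $\theta=\theta_{\mathfrak s}+\theta_{\mathfrak a}$ and put $D=D_0+\theta_{\mathfrak s}$. The curvature of $D$ is the $\mathfrak s$-component of the curvature of $\nabla$, so it is zero. Also $D$ vanishes on $\nn$, because $\theta(\nn)=W\subset\mathfrak a$. Thus $\nabla=D+\theta_{\mathfrak a}$ is a splitting.
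\end{proof}

In higher rank we first extend $\phi$ to a cocycle with values in a larger flat partial connection.

\begin{lema}\label{efface}
Let $F$ be a nilpotent module. There are a flat partial connection $M$, containing $W$ as a submodule, and a cocycle $\psi:A\to M$ extending $\phi$.
\end{lema}

\begin{proof}
Let $G=\bigoplus G_j$, with $G_j=F^j/F^{j+1}$. It is a flat partial connection. Let $H\subset\Hom(G,F)$ consist of the maps $g$ with $g(G_j)\subset F^j$ which induce the same scalar $\tau(g)$ on every $G_j$. Then $H$ is a submodule and $\tau:H\to K$ is a morphism of modules. Hence
$$
R=\Sym(H^*)/(\tau-1)
$$
is a union of modules. It is the ring of polynomial functions on the affine space $T=\tau^{-1}(1)$ of splittings of the filtration. An element $\nu\in\nn$ acts on $H$ by $g\mapsto\phi(\nu)g$, so it acts on $R$ by
$$
(\nabla_\nu r)(g)=-\frac{d}{dt}\Big|_{t=0}r\big(e^{t\phi(\nu)}g\big).
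$$

Let $\uu_i$ be the space of endomorphisms sending each $F^j$ into $F^{j+i}$. Then $W\subset\uu_1$, and the group $1+\uu_1$ acts simply transitively on $T$. Choose a complement $\mathfrak c$ of $W$ in $\uu_1$ such that $\uu_i=(W\cap\uu_i)\oplus(\mathfrak c\cap\uu_i)$ for all $i\geq1$. Consider the polynomial self-map
$$
w+c\longmapsto e^we^c-1
$$
of $\uu_1=W\oplus\mathfrak c$. Modulo $\uu_{i+1}$, its nonlinear terms depend only on $w+c$ modulo $\uu_i$. It therefore has a polynomial inverse. Fixing $g_0\in T$, we get a polynomial map $\ell:T\to W$ defined by $\ell(e^we^cg_0)=w$. Since $W$ is commutative, $\ell(e^wg)=w+\ell(g)$ for all $w\in W$ and $g\in T$.

View $\ell$ as an element of $W\otimes R$, and set $\psi(\alpha)=-\nabla_\alpha\ell$. This is a cocycle with values in a finite-dimensional submodule $M_1\subset W\otimes R$, and $\psi(\nu)=\phi(\nu)\otimes1$. By the cocycle condition and \eqref{parallel},
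$$
\nabla_\nu\psi(\alpha)=\nabla_\alpha\psi(\nu)-\psi([\alpha,\nu])=0.
$$
So $\psi$ takes values in the submodule $M\subset M_1$ killed by $\nn$. This submodule contains $\psi(\nn)=W\otimes1\simeq W$.
\end{proof}

\begin{lema}\label{hull}
Every nilpotent module $F$ is a quotient of a split module. If $\ob(F)=0$, it is a direct summand of a split module.
\end{lema}

\begin{proof}
Let $r$ be the rank of $F$, and let $(M,\psi)$ be any pair as in Lemma \ref{efface}. The module $\mathcal P=\Sym^{\leq r}(M^*)\otimes F$ consists of the polynomial maps $p:M\to F$ of degree at most $r$. Write $\partial_m$ for the derivative in the direction $m\in M$, and put
$$
\widetilde F=\{p\in\mathcal P:\ \partial_wp=w\circ p\ \text{ for all }w\in W\}.
$$
The maps $m\otimes p\mapsto\partial_mp$ and $w\otimes p\mapsto w\circ p$ are morphisms of modules. Hence $\widetilde F$ is a submodule. It is stable under the $\partial_m$, and $m\mapsto\partial_m$ is a morphism $M\to\End(\widetilde F)$. As $\nn$ kills $M$, for $p\in\widetilde F$ we have
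$$
\nabla_\nu p=\phi(\nu)\circ p=\partial_{\psi(\nu)}p.
$$
So $\alpha\mapsto\partial_{\psi(\alpha)}$ is a cocycle with commuting values which extends the transverse co-Higgs field of $\widetilde F$. By Lemma \ref{crit}, $\widetilde F$ is split.

Evaluation at $0$ is a morphism $\widetilde F\to F$, and it is surjective. Indeed, if $\pi:M\to W$ is a linear projection and $e\in F$, then $m\mapsto\exp(\pi(m))e$ belongs to $\widetilde F$ and has value $e$ at $0$.

Now suppose that $\ob(F)=0$. By Lemma \ref{crit}(2) we may take $M=Z$. For $z\in Z$, set
$$
\chi_z(t)=\det(t-z),\qquad h_z(t)=\frac1{r!}\sum_{j=0}^r\chi_z^{(j)}(t),\qquad\Theta(z)=h_z(z).
$$
Then $\Theta:Z\to\End(F)$ is a polynomial map of degree at most $r$, and $\Theta(0)=\mathrm{id}$. Since $h_z-h_z'=\chi_z/r!$, the Cayley--Hamilton theorem gives $h'_z(z)=h_z(z)$. An element $w\in W$ is nilpotent and commutes with $z$, so the characteristic polynomial is constant on the line $z+Kw$. Therefore
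$$
\partial_w\Theta(z)=w\,h'_z(z)=w\,\Theta(z).
$$
This shows that $z\mapsto\Theta(z)e$ belongs to $\widetilde F$ for every $e\in F$.

Finally, $\Theta$ is a polynomial with rational coefficients in $z$ and the traces of its powers. Product and trace are morphisms of modules, so $\Theta$ is a flat element of $\Sym^{\leq r}(Z^*)\otimes\End(F)$. Thus $e\mapsto\Theta(\cdot)e$ is a morphism $F\to\widetilde F$, and it is a section of the evaluation map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b), (c) and (d)]
We use the decomposition (a) and the stability of split modules under direct sums, duals, direct images and twists by $L_v$.

If $E$ is semisimple, so is each $F_i$, which is then a flat partial connection and hence split. If $F_i$ has rank at most four, it is split by Lemma \ref{rank4}. This proves (b).

By Lemma \ref{hull}, each $F_i$, and hence $E$, is a quotient of a split module. Applying this to $E^*$ and dualizing proves (c).

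A direct summand of a split module has $\ob=0$, by Lemma \ref{crit}. Conversely, suppose that $\ob(E)=0$, and let $\psi:A\to Z$ be a cocycle extending $\phi$. Its values commute with $\cB$, so they preserve each $E_i$ and are $K_i$-linear on it. The $K_i$-linear extension of $\psi$ to $K_i\otimes A$ is again a cocycle, and $\psi-v_i\cdot\mathrm{id}$ extends the transverse co-Higgs field of $F_i$. Thus $\ob(F_i)=0$, and Lemma \ref{hull} shows that $E$ is a direct summand of a split module.

Suppose finally that $\F$ has codimension at most one. Then the image of the transverse co-Higgs field of $F_i$ is spanned by a single nilpotent endomorphism $N$. A Jordan basis provides a diagonal endomorphism $h$ with $[N,h]=N$. The cocycle $\alpha\mapsto[\nabla_\alpha,h]$ extends the transverse co-Higgs field of $F_i$. So $\ob(F_i)=0$ for all $i$, and we conclude as before.
\end{proof}

\section{Rational Morita equivalence}

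Let $f:S\dashrightarrow X$ be dominant, and put $K'=\C(S)$. The pull-back Lie algebroid is
$$
f^!A=\{(\xi,\alpha)\in\Der(K')\oplus(K'\otimes_KA):\ \xi|_K=\sigma^\#\alpha\}.
$$
It is an extension of the tangent space of $f^{-1}\F$ by the abelian ideal $K'\otimes\nn$, and it acts on $f^*E=K'\otimes E$ for every module $E$.

\begin{defi}\label{def-morita}
Two Poisson modules $E_1$ on $X_1$ and $E_2$ on $X_2$ are \emph{strongly rationally Morita equivalent} if there are dominant maps $f_j:S\dashrightarrow X_j$ and an isomorphism of Lie algebroids $f_1^!A_1\simeq f_2^!A_2$ over $\C(S)$ under which $f_1^*E_1\simeq f_2^*E_2$.
\end{defi}

This is the weak Morita equivalence of \cite{Gi}, taken at the generic point and with no condition on the fibres. It implies $f_1^{-1}\F_1=f_2^{-1}\F_2$.

\begin{prop}\label{invariant}
The vanishing of $\ob$ is invariant under strong rational Morita equivalence.
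\end{prop}

\begin{proof}
The definition of $\ob$ makes sense for modules over any Lie algebroid whose anchor has abelian kernel. A section $s$ of the anchor of $A$ induces the section $\xi\mapsto(\xi,s(\xi|_K))$ for $f^!A$, whose curvature is $f^*\epsilon_s$. The transverse co-Higgs field of $f^*E$ is $f^*\phi$, with centralizer $f^*Z$. Hence $\ob(f^*E)=f^*\ob(E)$, and Lemma \ref{inj} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{The variety.} Let $J$ be an abelian threefold with flat coordinates $a,b,c$. On $J\times\C^5$, with coordinates $p,q,x,y,t$ on $\C^5$, put
$$
\sigma=\partial_p\wedge(\partial_a+x\partial_c)+\partial_q\wedge(\partial_b+y\partial_c)+t\,\partial_p\wedge\partial_q.
$$
The nonzero brackets of coordinates are
$$
\{p,a\}=\{q,b\}=1,\qquad\{p,c\}=x,\qquad\{q,c\}=y,\qquad\{p,q\}=t.
$$
They are all Casimir functions, so $\sigma$ is Poisson. We have
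$$
\ff=\langle\partial_p,\ \partial_q,\ \partial_a+x\partial_c,\ \partial_b+y\partial_c\rangle,\qquad\nn=\langle\vartheta,dx,dy,dt\rangle,
$$
where $\vartheta=dc-x\,da-y\,db$.

Compactify the space of $(x,y;t)$ to $B=\PP^2\times\PP^1$. Let $\Delta$ be the reduced boundary divisor and $\sL=\cO_B(\Delta)$. Then $1,x,y,t$ are global sections of $\sL$. Let $V\to B$ be the projective completion of the total space of $\sL\oplus\sL$, with fibre coordinates $p,q$ in the trivialization given by the section $1$. Put $X=J\times V$.

Fibrewise translations extend to $V$, so $g\partial_p$ and $g\partial_q$ are holomorphic for every $g\in H^0(B,\sL)$. Hence $\sigma$ is holomorphic on $X$. The translations of $(x,y,t)$ act on $B$ preserving $\Delta$, so they act on $\sL$ fixing the section $1$. Hence $\partial_x,\partial_y,\partial_t$ are holomorphic on $X$ as well.

The foliation $\F$ is the pull-back, under the smooth morphism $X\to J\times B$, of a family of linear foliations of $J$. Over a point of $B$ with first component $[z_0:z_1:z_2]$, this linear foliation is $z_0\,dc-z_1\,da-z_2\,db=0$. So $\F$ is regular.

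\emph{The module.} Let $e_{ij}$ be the $5\times5$ matrix units, and put
$$
P=e_{32},\qquad Q=e_{53},\qquad C=e_{31}+e_{43}.
$$
Then
$$
[P,C]=-e_{42},\qquad[Q,C]=e_{51},\qquad[P,Q]=-e_{52},\qquad C^2=e_{41}.
$$
These four matrices commute with each other and with $P,Q,C$. On $E=\cO_X^{\oplus5}$, define the holomorphic Poisson connection
$$
\nabla=\delta+P\,\partial_p+Q\,\partial_q+C\,\partial_c-e_{42}\,\partial_x+e_{51}\,\partial_y-e_{52}\,\partial_t.
$$
It is flat, because the only nonzero brackets between the differentials of the coordinates are $[dp,dc]=dx$, $[dq,dc]=dy$ and $[dp,dq]=dt$. Its transverse co-Higgs field is
$$
\phi(\vartheta)=C,\qquad\phi(dx)=-e_{42},\qquad\phi(dy)=e_{51},\qquad\phi(dt)=-e_{52}.
$$

An element $z\in Z$ commutes with $e_{41},e_{42},e_{51},e_{52}$. Modulo these four matrices and the identity, it therefore has the form
$$
\mu e_{33}+a_1e_{31}+a_2e_{32}+b_1e_{43}+b_2e_{53}.
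$$
Then $0=[z,C]=\mu(e_{31}-e_{43})+(b_1-a_1)e_{41}-a_2e_{42}+b_2e_{51}$, and we obtain
$$
Z=\langle\mathrm{id},\,C,\,e_{41},\,e_{42},\,e_{51},\,e_{52}\rangle.
$$
The commutators of the coefficients of $\nabla$ with $Z$ lie in $\langle e_{42},e_{51}\rangle$. So the $(5,2)$-entry is a morphism from $Z$ to the trivial module $K$.

\emph{The obstruction.} Suppose that $\ob(E)=0$, and let $\psi:A\to Z$ be a cocycle extending $\phi$. Then $v=-\psi_{52}$ is a rational Poisson vector field which agrees with $\partial_t$ on $\nn$. Thus $v=\partial_t+\gamma\circ\sigma^\#$ for some rational $1$-form $\gamma$.

On pairs of differentials of coordinates, $\delta\partial_t$ takes the value $-1$ on $(dp,dq)$ and vanishes on the other pairs, up to antisymmetry. Hence
$$
\delta\partial_t(\alpha,\beta)=-(da\wedge db)(\sigma^\#\alpha,\sigma^\#\beta).
$$
The equation $\delta v=0$ now says that $d\gamma-da\wedge db$ vanishes on $\ff$. Restrict to $J\times\{m\}$, for a general $m\in\C^5$. There $\vartheta$ is closed and its kernel is tangent to $\F$, so
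$$
da\wedge db\wedge dc=da\wedge db\wedge\vartheta=d(\gamma\wedge\vartheta).
$$
But a nonzero holomorphic form on a projective manifold has nonzero class in the cohomology of every nonempty Zariski open subset \cite[3.2.13 and 3.2.14]{De}. This contradiction shows that $\ob(E)\neq0$.

For $r>5$, add trivial summands and apply Lemma \ref{crit}(3). The last assertion of the theorem follows from Lemma \ref{crit} and Proposition \ref{invariant}.
\end{proof}

A regular foliation on a smooth variety has canonical singularities \cite[Lemma 3.10]{AD}. So the variety just constructed is a klt Poisson variety in the sense of \cite{Co}. The same is true of the next one.

\begin{exe}\label{no-model}
Let $X$ be the product of an elliptic curve and a simple abelian surface $Y$. Take $\sigma=u\wedge v$, where $u$ and $v$ are nonzero vector fields on the two factors. No algebraic curve in $Y$ is tangent to $v$, so $\sK$ is generated by $v$ and has dimension one.

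The number $\dim\sK$ does not change when $\F$ is pulled back by a dominant map. Indeed, both $\dim\F$ and the largest dimension of a tangent subvariety through a very general point increase by the relative dimension. Now $\dim\sK$ is even for a transcendental Poisson variety, where $\sK=\F$. It is zero for a generically symplectic variety and for the zero bracket. So if $(X',\sigma')$ is of any of these three kinds, there are no dominant maps $f:S\dashrightarrow X$ and $h:S\dashrightarrow X'$ with $f^{-1}\F=h^{-1}\F'$.
\end{exe}

\section{Rank two $\mathfrak{sl}_2$-Poisson modules}

An \emph{$\mathfrak{sl}_2$-Poisson module} is a rank two Poisson module whose determinant is the trivial module. Following Polishchuk \cite{Po}, the projectivization $\PP(E)$ carries a Poisson structure. If $z$ is the ratio of two basis vectors of $E$, it is given on $K(z)$ by $\{g,z\}=\nabla_{dg}z$ for $g\in K$. We write it as $\Sigma=\sigma+w\wedge\partial_z$.

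\begin{proof}[Proof of Corollary \ref{sl2}]
Since $\phi$ is trace free, its eigenvalues are $\pm\lambda$. If $\phi=0$, we are in case (a).

If $\lambda\neq0$, it is defined over an extension of degree at most two, which comes from $Y$ by Theorem \ref{main}(a). Over this extension, $E$ is a sum of two rank one modules whose product is trivial. This is case (b).

If $\lambda=0$ and $\phi\neq0$, then $WE$ is a rank one submodule and a flat partial connection. Choose a basis $e_1,e_2$ with $e_1\in WE$ and $e_1\wedge e_2$ flat. The matrix of $\nabla$ then has the form stated in (c). The field $u$ vanishes on $\nn$ and $v$ does not, and flatness reads $\delta u=0$ and $\delta v+2u\wedge v=0$.

It remains to find the image of $\Sigma^\#$. We have $\Sigma^\#\alpha=\sigma^\#\alpha+\alpha(w)\partial_z$ for $\alpha\in A$, and $\Sigma^\#dz=-w$. In case (a) we can write $w=\sigma^\#\beta$. Then $\beta(w)=0$ and $\Sigma^\#dz=-\Sigma^\#\beta$, so the image is the horizontal lift of $\F$. In case (b), $w=2zv$ for $z=e_1/e_2$. In case (c), $w=v-2zu$ for $z=e_2/e_1$. In both cases $\nu(w)\neq0$ for some $\nu\in\nn$. Hence the image contains $\partial_z$, and it is spanned by $\partial_z$, $\ff$ and $v$.
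\end{proof}

\end{document}
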